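# Soliton optical conductivity of the Peierls state with zero-point-motion disorder: exact scaling forms and the limits of the joint-density-of-states rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Wilkins found numerically that the leading edge of the soliton-to-band conductivity of a disordered Peierls chain follows the joint density of states, while the trailing edge follows the rigid lattice. They factorized the two-particle Green function and left the explanation open. We solve the limit of weak disorder $\eta$ without factorization and prove three results. (1) The line is the rigid-lattice line convolved with a Gaussian of variance $\eta\Delta^2/6$, weighted by the occupation of the soliton. This gives the scaling functions in closed form and explains both edges. (2) The joint-density-of-states rule fails at a depth $d\Delta$ below threshold when $d\sim\eta^{1/3}$. The exact vertex correction there enhances the absorption by at least $\exp\sqrt{3\pi d^3/\eta}$. (3) For a midgap Fermi level, or for real disorder, the onset has an Airy form of width $\eta^{2/3}\Delta$.

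## I. Introduction

In many Peierls materials the zero-point motion of the lattice is about as large as the distortion that opens the gap. Its optical consequences have been worked out in stages.

The *first stage* replaced the lattice motion by a static white-noise contribution to the gap parameter, of dimensionless strength $\eta$ [1]. The band-to-band conductivity was then computed with the approximation $\langle GG\rangle\approx\langle G\rangle\langle G\rangle$ [2].

The *second stage*, due to Kim and Wilkins [3], added a soliton. Their numerical results showed universal shapes for the soliton band and for the leading absorption edge. The leading edge coincided with the joint density of states (JDOS), and the trailing edge tracked the rigid-lattice conductivity. They listed the factorization as a shortcoming and asked for an analytic explanation of the two edges.

Later work went beyond factorization for chains without a soliton. Optimal fluctuations were used for the band-to-band tail [4], and Fokker-Planck equations for phase fluctuations [5]. White-noise Dirac operators have also been constructed rigorously [6]. We know of no later derivation of the soliton line shape in this model.

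Here we obtain that line shape from the full Kubo formula as $\eta\to0$. Several ingredients are classical: Gaussian broadening of a localized level [7], separating out the part of the disorder that couples to a given state [8], the white-noise density of states [9], and its appearance at weakly disordered band edges [10]. The new element is the joint behavior of the soliton level and the band edge. A fluctuation that raises the level by $\varepsilon$ also acts on the conduction edge as an attractive potential $-\varepsilon\delta(x)$. This correlation is what factorization misses.

Section II states the results. Section III develops the estimates, Section IV completes the proofs, and Section V discusses the limitations.

## II. Summary of Results

### A. The model and its rigid-lattice absorption

We measure energy in units of $\Delta$ and length in units of $\xi_o=\hbar v_F/\Delta$, and set $\hbar=1$. Write the random part of the gap as $\beta_1+i\beta_2$. A constant spinor rotation brings the Hamiltonian of Ref. [3] to the real form

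$$H=K\partial_x+m\tau_1+\Xi,\qquad m=\tanh x,\qquad \Xi=\beta_1\tau_1+\beta_2\tau_3,\qquad K=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{2.1}$$

The $\tau_j$ are Pauli matrices and the current operator is $iK$. The noise is Gaussian, with $\langle\beta_i(x)\beta_j(y)\rangle=\frac\eta2\delta_{ij}\delta(x-y)$, and is read in the Stratonovich sense. It acts on $|x|\le L$, and the chain is clean outside. We allow any length such that

$$\eta^{1/3}L\to\infty,\qquad \eta^{1/3}\ln L\to0\qquad(\eta\to0).\tag{2.2}$$

At zero temperature, for a strand of cross section $A$ and including spin,

$$\sigma(\omega)=\frac{e^2\xi_o}{\hbar A}\,\frac{\pi S(\omega)}{L\,\omega},\qquad S(\omega)=\Big\langle\sum_{E_i<E_F<E_f}|(\psi_f,K\psi_i)|^2\,\delta(\omega-E_f+E_i)\Big\rangle.\tag{2.3}$$

A level exactly at $E_F$ counts as half filled. By symmetry we take $E_F\ge0$. We keep $E_F$ below a fixed number less than 1, and $\omega$ below a fixed number less than 2.

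Without disorder, $H_0$ has spectrum $\{0\}\cup\{|E|\ge1\}$ and zero mode $\psi_0=(u_0,0)^T$, where $u_0=\operatorname{sech}x/\sqrt2$. Its absorption is [11]

$$S_0(\omega)=\frac{\pi\omega}{4k}\operatorname{sech}^2\frac{\pi k}{2},\qquad k=\sqrt{\omega^2-1}.\tag{2.4}$$

We compare $S$ with two approximations.

- The factorized spectrum $S_{\rm fac}$ is (2.3) with $\psi_i$ and $\psi_f$ taken from independent samples.
- The JDOS is $S_{\rm JDOS}=c_\Lambda\int_{E_F-\omega}^{E_F}\rho(E)\rho(E+\omega)\,dE$. Here $\rho$ is the mean local density of states integrated over a fixed interval $\Lambda$ centered on the soliton. The normalization is $c_\Lambda^{-1}=2\pi^{-2}\int_\Lambda u_0^2\,dx\int_\Lambda(1+m^2)\,dx$.

### B. Absorption at weak disorder

All limits below are for $\eta\to0$. They hold after integration against any continuous, compactly supported function of the scaling variable $z$, that is, at any fixed resolution in $z$. Put

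$$\gamma=\sqrt{\eta/6},\qquad p(E)=\frac{e^{-E^2/2\gamma^2}}{\sqrt{2\pi}\,\gamma},\qquad \mathcal N(q)=\frac{\pi^{-2}}{\mathrm{Ai}^2(-q)+\mathrm{Bi}^2(-q)}.$$

**Theorem 1 (soliton band).** Except with probability $O(e^{-c/\eta})$, there is exactly one level $\varepsilon$ in $|E|<1/2$. Its distribution satisfies $\rho_s(E)/p(E)\to1$ at $E=\gamma z$. The same holds at $E=d+z\gamma^2/d$ whenever $\gamma\ll d=O(\eta^{1/3})$.

**Theorem 2 (line shape).**

(a) If $E_F/\gamma\to\mu\in[0,\infty]$, then

$$\sqrt\gamma\,S(1+\gamma z)\to\Phi_\mu(z)=\frac{\sqrt\pi}{8}\int_{-z}^\infty\frac{\theta(\mu-r)+\theta(-\mu-r)}{\sqrt{z+r}}\,e^{-r^2/2}\,dr.\tag{2.5}$$

In particular, $\Phi_\infty(z)=\frac\pi8e^{-z^2/4}D_{-1/2}(-z)$, where $D_{-1/2}$ is a parabolic cylinder function.

(b) If $\gamma\ll y\le y_{\max}<1$, then $S(1+yz)/S_0(1+yz)\to1$ on $0<z<1$.

(c) For $E_F=0$, the limit $\Phi_0$ vanishes at $z<0$. The onset then lies on a finer scale:

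$$\eta^{1/6}S(1+\eta^{2/3}z)\to\tfrac12\sqrt{3\pi^3}\;\mathcal N(2z).\tag{2.6}$$

All three limits also hold for $S_{\rm fac}$. They hold for $S_{\rm JDOS}$ provided that $y\to0$ in (b).

For the far leading edge, let $l(X)$ be the local time (occupation density) of a standard Brownian bridge of unit duration. With $\mathbb E$ the average over bridges, define

$$R(w)=\mathbb E\exp\Big[\frac w4\int l^2dX+\frac w6\,l(0)\Big],\qquad R_0(w)=\mathbb E\exp\Big[\frac w4\int l^2dX\Big].\tag{2.7}$$

Both are finite, because $\int l^2\le\sup l$ and $\sup l$ has Gaussian tails.

**Theorem 3 (vertex correction).** Fix $0<E_F<1$. Let $d\gg\gamma$ and $(216\,d^3/\eta)^{1/2}\to w\in[0,\infty)$. Then

$$\frac{S(1-d+z\gamma^2/d)}{\frac\pi8\,d^{-1/2}\,e^{-3d^2/\eta}}\to R(w)\,e^{z}.\tag{2.8}$$

For both $S_{\rm fac}$ and $S_{\rm JDOS}$ the limit is $R_0(w)e^z$ instead. Moreover,

$$R(w)/R_0(w)\ge\exp\big(\sqrt{\pi/2}\;w/6\big).\tag{2.9}$$

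The exponent in (2.9) is the limit of $\sqrt{3\pi d^3/\eta}$.

The last result concerns a commensurate chain such as polyacetylene, where the gap fluctuation is real.

**Theorem 4 (real disorder).** Let $\beta_2=0$ and $\langle\beta_1(x)\beta_1(y)\rangle=\eta\,\delta(x-y)$. Then the soliton level is not broadened, and

$$(2\eta)^{1/3}S\big(1+(2\eta)^{2/3}z\big)\to\tfrac12\pi^2\,\mathcal N'(2z).\tag{2.10}$$

### C. Comparison with the numerical findings

Theorem 1 gives the soliton band a half-width $\sqrt{\eta\ln2/3}$. The function $\Phi_\infty$ peaks at $z\approx0.76$ and falls to half its height at $z\approx-0.70$. The resulting widths have no adjustable parameter.

| Half-width | Fit in Ref. [3] | Limiting shape |
|---|---|---|
| Soliton band | $0.465\,\eta^{0.49}$ | $0.481\,\eta^{1/2}$ |
| Leading edge, $E_F$ above the soliton band | $0.685\,\eta^{0.513}$ | $0.60\,\eta^{1/2}$ |

The theorems account for the two edges as follows.

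1. The leading edge is only $\sqrt\eta$ wide. Across it the factor $\operatorname{sech}^2(\pi k/2)$ equals $1-O(\sqrt\eta)$, so the matrix element is effectively constant.
2. For $\omega-1\gg\sqrt\eta$ the broadening has no effect on (2.4). Both descriptions hold for $\sqrt\eta\ll\omega-1\ll1$, which makes the change from one to the other look abrupt.
3. For $1-\omega\sim\eta^{1/3}$ the factorized conductivity still agrees with the JDOS, but both underestimate the true conductivity.

## III. Method

Throughout, $C$ and $c$ are positive constants independent of $\eta$ and $L$. We use the exponential martingale inequality repeatedly. For a continuous martingale started at zero, the probability of reaching modulus $q$ while its quadratic variation is at most $v$ is at most $2e^{-q^2/2v}$.

### A. The soliton level

The first-order level shift $s=\int\beta_2u_0^2\,dx$ is Gaussian, with variance

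$$\frac\eta2\int_{-L}^Lu_0^4\,dx=\gamma^2\,[1-O(e^{-4L})].$$

The correction is negligible in all our limits, so we write its density as $p(s)$.

To condition on $s$, take an independent copy $\tilde\Xi$ of the noise, with shift $\tilde s$, and set

$$\Xi=\tilde\Xi+b\,g\,\tau_3,\qquad b=s-\tilde s,\qquad g=\frac{u_0^2\,1_{|x|\le L}}{\int_{-L}^Lu_0^4\,dx}.\tag{3.1}$$

This Gaussian field has the required covariance. We write $\langle\cdot\rangle_s$ for the average over $\tilde\Xi$ at fixed $s$.

As in Ref. [6], we absorb the white noise into a transfer matrix. We add a damping term that keeps the matrix near the identity:

$$N'=K\tilde\Xi N-M,\qquad M=N-1,\qquad N=1\ \text{ for }x\le-L.$$

Let $Z=\int\psi_0^T\tilde\Xi M\psi_0\,dx$, taken as an Itô integral, and let

$$\delta=\max\big(\sqrt\eta,\ \sup\|M\|,\ |\tilde s|,\ |Z|^{1/2}\big).$$

**Lemma 1.** For $0<q\le1$, $\operatorname{Prob}(\delta>q)\le CLe^{-cq^2/\eta}$. If $\delta+|s|$ is small, the spectrum of $H$ in $|E|<1-C(\delta+|s|)$ consists of one simple eigenvalue $\varepsilon$. With $\psi_\varepsilon$ its real normalized eigenfunction, there is a fixed $\kappa>0$ such that

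$$|\varepsilon-s|\le C(\delta^2+\delta|s|+|s|^3),\qquad \|e^{\kappa|x|}(\psi_\varepsilon-\psi_0)\|\le C(\delta+|s|).\tag{3.2}$$

*Proof.* For $|x|\le L$, the Itô form of the equation gives

$$M(x)=\int_{-L}^xe^{y-x}\big(K\tilde\Xi+\tfrac\eta2\big)N\,dy.$$

Stop the process when $\|M\|=1$. On each interval $[j,j+1]$, the noise term is $e^{j-x}$ times a martingale with quadratic variation at most $C\eta$. The martingale inequality and a sum over $j$ bound $\sup\|M\|$. When $\sup\|M\|\le q$, the quadratic variation of $Z$ is at most $C\eta q^2$. The same inequality then bounds the probability that $|Z|>q^2$. Since $\tilde s$ is Gaussian, the first claim follows.

The domain of $H$ is $N$ times the Sobolev space $H^1$. Put $W=m\tau_1+bg\tau_3$ and $H_b=K\partial_x+W$. Direct substitution gives

$$(H-E)N=H_b-E+B,\qquad B=KM\partial_x-KM+(W-E)M.\tag{3.3}$$

For bounded complex $E$, the operator $B:H^1\to L^2$ has norm $O(\delta)$. A Neumann series therefore inverts (3.3) at distance greater than $C(\delta+|s|)$ from the spectrum of $H_0$.

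On the circle $|E|=1/2$ the resolvents of $H$ and $H_0$ differ by $O(\delta+|s|)$. The enclosed spectral projection thus has rank one. Conjugation by $e^{\kappa|x|}$ adds only a bounded term of size $O(\kappa)$, so the comparison also holds in the weighted norm. This proves the statements about the spectrum and $\psi_\varepsilon$.

Let $\varepsilon_b,\psi_b$ be the midgap eigenpair of $H_b$. Since $\tau_3H_b\tau_3=-H_{-b}$, the analytic function $\varepsilon_b$ is odd. Since $\int gu_0^2=1$, it follows that $\varepsilon_b=b+O(|b|^3)$.

By (3.3), the trial function $N\psi_b$ has residual $O(\delta)$. The Kato-Temple inequality places its Rayleigh quotient within $O(\delta^2)$ of the isolated level $\varepsilon$. With $B_0$ the value of $B$ at $b=E=0$, this gives

$$\varepsilon=\varepsilon_b+(\psi_0,B_0\psi_0)+O(\delta^2+\delta|b|).$$

Using $H_0\psi_0=0$ and integrating by parts,

$$(\psi_0,B_0\psi_0)=-\int\psi_0^TK(M'+M)\psi_0\,dx=\int\psi_0^T\tilde\Xi N\psi_0\,dx=\tilde s+Z+O(\eta).$$

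The last term is the Itô correction. As $b+\tilde s=s$, (3.2) follows. ∎

Define the typical event

$$\mathcal G=\{\delta\le\delta_0,\ |s|\le C_0\eta^{1/3}\},$$

with $\delta_0$ small and $C_0$ large. For a length $\ell=O(\eta^{-1/3})$, put $\alpha=\ell^2(\varepsilon-s)$. Lemma 1 gives, uniformly in $s$ and for $q\ge C\eta^{1/3}$,

$$\operatorname{Prob}_s(|\alpha|>q,\ \mathcal G)\le CL\exp\big[-c\min(q,q^2)\,\eta^{-1/3}\big].\tag{3.4}$$

By (2.2), $\alpha\to0$ in probability on $\mathcal G$, and each of its exponential moments stays bounded.

### B. Reduction to one spectral measure

For small $\delta_0$, every transition on $\mathcal G$ in our frequency range begins or ends at the soliton level. Let $\Pi$ be the spectral resolution of $H$. On $1/2<E\le3$ define

$$\nu(dE)=(\phi,\Pi(dE)\phi),\quad \phi=K\psi_\varepsilon,\qquad\qquad \nu^\Lambda(dE)=\operatorname{Tr}\,[1_\Lambda\Pi(dE)1_\Lambda].$$

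The symmetry $\tau_3H[\beta_2]\tau_3=-H[-\beta_2]$ exchanges the two kinds of transition. It preserves the disorder distribution and $\mathcal G$. Hence the contribution of $\mathcal G$ to $S$ is

$$\big\langle1_{\mathcal G}\,n(\varepsilon)\,\nu(\varepsilon+d\omega)\big\rangle,\qquad n(\varepsilon)=\theta(E_F-\varepsilon)+\theta(-E_F-\varepsilon).\tag{3.5}$$

For $S_{\rm fac}$, the projection $\Pi$ belongs to an independent sample, also restricted to its typical event. For $S_{\rm JDOS}$ we further replace $\nu$ by $c_\Lambda\|1_\Lambda\psi_\varepsilon\|^2\,\nu^\Lambda$.

The complement of $\mathcal G$ is negligible. A transition with $\omega<2$ involves a bound state, and each bound state carries total weight at most one. The polar angle of a real solution $\psi=(u,v)^T$ has bounded drift and bounded diffusion coefficient. The decaying solutions at $x=\pm L$ have the finite ratios $v/u=E/(m\pm\sqrt{1-E^2})$, so their angles vary by less than $\pi$ across the gap. The oscillation theorem therefore bounds the mean square number of bound states by $CL^2$.

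For the JDOS, variation of constants bounds the local trace over $|E|\le3$ by $C\sup_\Lambda\|T\|^4$, where $T$ is the zero-energy transfer matrix. This quantity has bounded moments and is bounded on $\mathcal G$.

In all three cases the Cauchy-Schwarz inequality bounds the omitted weight by

$$CL\,\operatorname{Prob}(\mathcal G^c)^{1/2}\le\exp(-C_0^2\,\eta^{-1/3}).$$

For large $C_0$ this is negligible even on the scale of (2.8).

### C. Bounds near the band edge

For a length $\lambda$, substitute

$$x=\lambda X,\qquad E=1+\zeta/\lambda^2,\qquad \psi=(mV+Q/\lambda,\ V)^T.$$

With a dot denoting $d/dX$, the equation $H\psi=E\psi$ becomes exactly

$$\begin{aligned}\dot V&=-Q-\zeta\,(mV/\lambda+Q/\lambda^2)+\lambda(\beta_1+m\beta_2)V+\beta_2Q,\\ \dot Q&=\zeta\,[(1+m^2)V+mQ/\lambda]+\lambda^2(\beta_2\operatorname{sech}^2x-2m\beta_1)V-\lambda(\beta_1+m\beta_2)Q.\end{aligned}\tag{3.6}$$

Each noise coefficient has variance at most $C\eta\lambda^3$ per unit $X$. Define the rescaled measure $\nu_\ell(d\zeta)=\ell\,\nu(1+d\zeta/\ell^2)$, and define $\nu^\Lambda_\ell$ likewise.

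**Lemma 2.** Let $1\le\ell=O(\eta^{-1/3})$. Uniformly in $s$,

$$\big\langle1_{\mathcal G}\,\nu_\ell((-\infty,\zeta])^2\big\rangle_s^{1/2}\le\begin{cases}C\sqrt{1+\zeta},&\zeta\ge0,\\ Ce^{-c|\zeta|^{3/2}},&\zeta\le0.\end{cases}\tag{3.7}$$

This holds for any random $\phi$ with $\|e^{\kappa|x|}\phi\|\le C$, and also for $\nu_\ell^\Lambda$.

*Proof.* Fix a small $\delta_1$ and a large $\lambda_0$, and consider scales $\lambda_0\le\lambda\le\delta_1\eta^{-1/3}/C_0$. Call a cell $j\le X\le j+1$ *regular* if two conditions hold:

- $\lambda|\tilde s|\le\delta_1$;
- the transfer matrix generated in the cell by the $\tilde\Xi$ terms of (3.6) alone stays within $\delta_1$ of the identity.

By the martingale inequality, a cell is irregular with probability at most $Ce^{-c/\eta\lambda^3}$.

For $|\zeta|\le2$, the remaining coefficients of (3.6) differ from those of

$$\dot V=-Q,\qquad\dot Q=2\zeta V\tag{3.8}$$

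by $O(\lambda|b|+1/\lambda)$ in $L^1$ of the cell. By Gronwall's inequality, the full transfer matrix in a regular cell is within $O(\delta_1+1/\lambda_0)$ of that of (3.8). Write $Y=(V,Q)$.

*Step 1: a window around the edge.* Let $\psi$ be a unit vector in the spectral subspace of $I_\lambda=\{|E-1|\le2\lambda^{-2}\}$. Then $\|(H-1)\psi\|\le2\lambda^{-2}$. So $Y$ solves (3.6) at $\zeta=0$ with a source of norm $O(\lambda^{-1/2})$ in $L^2(dX)$. In a regular cell,

$$V(X)=V(j)-(X-j)Q(j)+O\big((\delta_1+\lambda_0^{-1})|Y(j)|+\lambda^{-1/2}\big).$$

Since $\int|V|^2dX\le1/\lambda$, this forces

$$|Y(X)|^2\le C/\lambda\quad\text{throughout the cell.}\tag{3.9}$$

If the two central cells are regular, the decay of $\phi$ gives $\nu(I_\lambda)=\sup_\psi|(\phi,\psi)|^2\le C/\lambda$.

Now apply this at the scale $\lambda/q$, with $q\ge1$, whose window contains $I_\lambda$. If $\lambda/q<\lambda_0$, use the bounded total mass instead. On $\mathcal G$, the probability that $\lambda\nu(I_\lambda)>Cq$ is thus at most $Ce^{-cq^3}$. Consequently

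$$\langle1_{\mathcal G}\,\nu(I_\lambda)^4\rangle_s\le C\lambda^{-4}.\tag{3.10}$$

*Step 2: a window below the edge.* Let $I_\lambda^-=[1-2\lambda^{-2},1-\lambda^{-2}]$, and suppose that all cells in $|X|\le J$ are regular. For $-2\le\zeta\le-1$, the transfer matrix of (3.8) has one expanding and one contracting direction. Use the maximum norm in that eigenbasis. Whichever component of $Y(j)$ is larger grows on one side, so

$$|Y(j)|\le(1-c)\max\big(|Y(j-1)|,|Y(j+1)|\big).$$

By iteration, each eigenfunction with energy in $I_\lambda^-$ satisfies

$$|Y(X)|\le Ce^{-cJ}\big(|Y(J)|+|Y(-J)|\big),\qquad|X|\le J/2.$$

Applying (3.9) to linear combinations of these eigenfunctions gives $\sum_f|Y_f(\pm J)|^2\le C/\lambda$. The part of $\phi$ outside $|X|\le J/2$ has norm at most $Ce^{-\kappa J\lambda/2}$. Therefore $\nu(I_\lambda^-)\le Ce^{-cJ}/\lambda$.

Choose $J=\lceil1/\eta\lambda^3\rceil$. When some cell is irregular, use (3.10) and the Cauchy-Schwarz inequality. The result is

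$$\langle1_{\mathcal G}\,\nu(I_\lambda^-)^2\rangle_s\le C\lambda^{-2}e^{-c/\eta\lambda^3}.\tag{3.11}$$

*Step 3: summation.* For large negative $\zeta$, sum the square roots of (3.11) over $\lambda^{-2}=2^k|\zeta|/\ell^2$ with $k\ge0$. Here $1/\eta\lambda^3\ge c(2^k|\zeta|)^{3/2}$. Windows with $\lambda<\lambda_0$ carry no weight, by Lemma 1, once $\delta_0$ is small. This proves (3.7) for such $\zeta$. All other $\zeta$ are covered by adding one window from Step 1.

For $\nu^\Lambda$, take $\lambda_0$ larger than the length of $\Lambda$. The same pointwise bounds then apply directly to the kernel of $\Pi$. ∎

### D. The band-edge limit

Let $U$ be white noise with $\langle U(X)U(X')\rangle=D\delta(X-X')$, and set

$$h=-\tfrac12\partial_X^2+U(X)-a\,\delta(X).\tag{3.12}$$

Let $\varrho$ be its local spectral measure at $X=0$, and let $\rho_{D,a}=\langle\varrho\rangle$. We use three known facts. First, $h$ is almost surely in the limit-point case at both infinities [12]. Second [9],

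$$\rho_{0,0}(\zeta)=\frac{\theta(\zeta)}{\pi\sqrt{2\zeta}},\qquad\int_{-\infty}^\zeta\rho_{1/2,0}=\mathcal N(2\zeta).\tag{3.13}$$

Third, the Feynman-Kac formula averaged over $U$ [13] reads

$$\int e^{-\zeta}\rho_{D,a}(d\zeta)=\frac1{\sqrt{2\pi}}\,\mathbb E\exp\Big[\frac D2\int l^2dX+a\,l(0)\Big].\tag{3.14}$$

Let $\eta_1$ be the strength of $\beta_1$. It equals $\eta/2$, except in Theorem 4.

**Lemma 3.** Suppose that $\ell\to\infty$, $\eta_1\ell^3\to D<\infty$ and $\ell s\to a$, with $|s|\le C_0\eta^{1/3}$. Then, conditional on $s$,

$$\nu_\ell\to\frac{\pi^2}4\,\varrho,\qquad\nu^\Lambda_\ell\to\frac12\int_\Lambda(1+m^2)\,dx\;\varrho,$$

vaguely in distribution. The first limit also holds if $\phi$ comes from an independent typical sample.

*Proof.* Take $\lambda=\ell$ in (3.6), on a bounded interval of $X$. The field $U=\ell^2\operatorname{sgn}(x)\tilde\beta_1(x)$ is white noise of strength $\eta_1\ell^3$. Apart from the term $-2UV$ in $\dot Q$, all noise coefficients have integrated variance $O(\eta\ell^2)\to0$. The Itô correction is $O(\eta\ell)$.

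Realize the integrals of $U$ for different $\eta$ by scaling one Brownian motion. The Itô isometry and Gronwall's inequality then show that the noise transfer matrix converges to the shear $Q\mapsto Q-2V\int U$. The convergence is uniform, in probability.

The other coefficients converge in $L^1$ to those of (3.8), except for the term $\ell^2bg\operatorname{sech}^2x\,V$ in $\dot Q$. Its coefficient concentrates symmetrically at $X=0$, with integral $2\ell b\to2a$. The transfer matrices from $0$ to $\pm J$ therefore converge to those of

$$\dot V=-Q,\qquad\dot Q=2[\zeta-U+a\delta(X)]V,$$

which is the equation $hV=\zeta V$.

Now let $\operatorname{Im}\zeta>0$, and let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$. Because $(\psi^\dagger K\psi)'=2i\operatorname{Im}E\,|\psi|^2$, each ratio $Q_\pm/V_\pm$ stays in a fixed half-plane. Transporting that half-plane from $X=\pm J$ to $0$ confines the ratio to a Weyl disk, whatever the disorder beyond $\pm J$. These disks converge to those of $h$, which shrink to points as $J\to\infty$. Hence the ratios at $0$ converge.

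For $x<x'$, the Green function of $H$ is

$$G(x,x')=\frac{\ell\,\psi_-(x)\psi_+(x')^T}{Q_+V_--Q_-V_+}.$$

For $h$ the corresponding formula is $G_h(0,0)=2V_-V_+/(Q_+V_--Q_-V_+)$. With $\chi=(m,1)^T$, we obtain

$$\ell^{-1}G(x,x')=\tfrac12G_h(0,0)\,\chi(x)\chi(x')^T+o(1)\tag{3.15}$$

in probability, uniformly for $|x|,|x'|\le\sqrt\ell$.

Since $\|G\|\le\ell^2/\operatorname{Im}\zeta$, cutting $\phi$ off at $|x|=\sqrt\ell$ changes $(\phi,G\phi)$ by $o(1)$. By (3.2), $\int\chi^T\phi\,dx\to\int u_0\,dx=\pi/\sqrt2$. Thus

$$\ell^{-1}(\phi,G\phi)\to\tfrac14\pi^2\,G_h(0,0).$$

Convergence of these Stieltjes transforms gives vague convergence of their measures. The spectrum outside $1/2<E\le3$ moves to infinity under the rescaling. Taking the trace of (3.15) over $\Lambda$ gives the second limit. ∎

## IV. Results

### A. Scaling of the soliton density of states

*Proof of Theorem 1.* Lemma 1 gives the unique level. With $\ell^2=1/\gamma$, (3.4) shows that $(\varepsilon-s)/\gamma\to0$ in probability. This proves the limit at $E=\gamma z$.

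In the tail, take $\ell^2=d/\gamma^2$ and $s=d+r/\ell^2$. Then

$$p(s)/p(d)=e^{-r-r^2\gamma^2/2d^2}\le e^{-r},\tag{4.1}$$

and this ratio tends to $e^{-r}$. Also $\ell^2(\varepsilon-d)=r+\alpha$. For a test function $f$, (3.4) shows that $\langle1_{\mathcal G}f(r+\alpha)\rangle_s$ tends to $f(r)$ and is bounded by $Ce^{-2|r|}$. Dominated convergence completes the proof. ∎

### B. Line shape and chemical potential

Let $s_0$ be $0$ or $d$, and write $s=s_0+r/\ell^2$. Up to the negligible error of Section III.B, (3.5) becomes

$$\int f(z)\,S\Big(1-s_0+\frac z{\ell^2}\Big)dz=\ell\int ds\,p(s)F(r),\tag{4.2}$$

where

$$F(r)=\Big\langle1_{\mathcal G}\,n(\varepsilon)\int\nu_\ell(d\zeta)\,f(\zeta-r-\alpha)\Big\rangle_s.$$

Split the average into the events $j\le\alpha<j+1$. On each, the integral is at most $C\nu_\ell((-\infty,r+j+C])$. Apply the Cauchy-Schwarz inequality with (3.4) and (3.7), and sum over $j$. This gives

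$$|F(r)|\le Ce^{2r}\quad(r\le0),\qquad|F(r)|\le C\sqrt{1+r}\quad(r\ge0).\tag{4.3}$$

The same sum shows that the contribution of $|\alpha|>1$ tends to zero. For $|\alpha|\le1$, (3.7) gives uniform integrability. So if $n(\varepsilon)$ tends in probability to a constant $n_*$, Lemma 3 yields

$$F(r)\to n_*\,\frac{\pi^2}4\int\rho_{D,a}(d\zeta)\,f(\zeta-r).\tag{4.4}$$

These statements also apply to $S_{\rm fac}$ and $S_{\rm JDOS}$, with one change. Their band states come from a second sample, whose own shift is of order $\gamma$. Since $\ell\gamma\to0$, **both approximations always have $a=0$ in (4.4).** The constant $c_\Lambda$ makes the prefactors agree.

*Proof of Theorem 2.* Take $s_0=0$.

(a) Choose $\ell^2=1/\gamma$. Then $r$ is standard normal and $D=a=0$. For almost every $r$, $n_*=\theta(\mu-r)+\theta(-\mu-r)$. The bound (4.3) allows passage to the limit in (4.2), and inserting $\rho_{0,0}$ gives (2.5). For $\mu=\infty$ this is the standard integral representation of $D_{-1/2}$.

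(b) It suffices to consider subsequences along which $y$ converges and $E_F/\gamma$ converges in $[0,\infty]$. The Gaussian average of $\theta(\mu-s/\gamma)+\theta(-\mu-s/\gamma)$ is one for every $\mu$.

If $y\to0$, choose $\ell^2=1/y$. Then $D=a=0$, and $r=s/y\to0$ at fixed $s/\gamma$. Equations (4.2)–(4.4) give $\sqrt y\,S(1+yz)\to\pi/(4\sqrt{2z})$, which is the threshold form of (2.4).

If $y$ has a positive limit, (3.3) gives norm resolvent convergence of $H$ to $H_0$ in probability. Also $\phi\to K\psi_0$ and $\varepsilon\to0$. Since $\nu$ has mass at most one, (3.5) converges to $S_0$.

(c) Choose $\ell=\eta^{-1/3}$. Then $D=1/2$, $a=0$ and $p(s)/p(0)\to1$ at fixed $r$. The occupation factor is $n=2\theta(-r-\alpha)$. A contribution at $r>0$ requires $\alpha\le-r$. The sum that gave (4.3) therefore now decays exponentially for both signs of $r$. Dominated convergence gives

$$\frac{\ell}{p(0)}\,S(1+z/\ell^2)\to\frac{\pi^2}2\int_{-\infty}^0\rho_{1/2,0}(z+r)\,dr=\frac{\pi^2}2\,\mathcal N(2z).$$

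With $p(0)=\sqrt{3/(\pi\eta)}$, this is (2.6).

Each use of (4.4) had $a=0$, so it applies equally to the two approximations. The resolvent argument in (b) also applies to $S_{\rm fac}$. ∎

### C. Vertex correction on the leading edge

*Proof of Theorem 3.* Take $s_0=d$ and $\ell^2=d/\gamma^2=6d/\eta$, so that $\eta\ell^3\to w$. At fixed $r$,

$$D=\lim\frac{\eta\ell^3}2=\frac w2,\qquad a=\lim\ell d=\frac w6,\qquad n_*=1.$$

By (4.1) and (4.3), the function $F(r)p(s)/p(d)$ has an integrable bound. Equations (4.2) and (4.4) therefore give

$$\frac{\ell}{p(d)}\int f(z)\,S(1-d+z/\ell^2)\,dz\to\frac{\pi^2}4\int e^{-\zeta}\rho_{w/2,\,w/6}(d\zeta)\int f(z)e^z\,dz.$$

By (3.14), the $\zeta$ integral equals $R(w)/\sqrt{2\pi}$. The prefactor is

$$\frac{\pi^2p(d)}{4\sqrt{2\pi}\,\ell}=\frac\pi8\,d^{-1/2}e^{-3d^2/\eta},$$

which proves (2.8). For the two approximations $a=0$, so $R_0$ replaces $R$.

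To prove (2.9), put $I=\int l^2dX$. Cut the bridge at an independent uniform time, exchange the two pieces, and subtract its value at the cut. The result is again a standard bridge, with the same $I$. Its local time at zero is the original local time at the level of the cut. Averaged over the cutting time, this equals $I$. Hence $\mathbb E[\,l(0)\mid I\,]=I$, and

$$\mathbb E I=\mathbb E\,l(0)=\int_0^1\frac{dt}{\sqrt{2\pi t(1-t)}}=\sqrt{\pi/2}.$$

It follows that

$$R(w)\ge\mathbb E\big[e^{wI/4}e^{wI/6}\big]\ge R_0(w)\,\mathbb E\,e^{wI/6}\ge R_0(w)\,e^{\sqrt{\pi/2}\,w/6}.$$

The first and last steps use Jensen's inequality. The middle step uses the positive correlation of two increasing functions of $I$. ∎

### D. Real disorder

*Proof of Theorem 4.* Section III applies with $s=\tilde s=b=0$ and $\eta_1=\eta$. Now $\tau_3H\tau_3=-H$, so the unique midgap level is exactly $\varepsilon=0$, and $n=1$. Choose $\ell=(2\eta)^{-1/3}$, which gives $D=1/2$ and $a=0$. Lemmas 2 and 3 yield

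$$\ell^{-1}S(1+z/\ell^2)\to\tfrac14\pi^2\rho_{1/2,0}(z).$$

Differentiating (3.13) gives (2.10). ∎

## V. Discussion and Conclusions

The results have four limitations.

1. They are weak-disorder limits at fixed scaled resolution, and no rate of convergence is proved. Near the peak both parameters in (3.12) are of order $\eta^{1/4}$. We therefore expect appreciable corrections in the range $0.01\le\eta\le0.1$ studied in Ref. [3].
2. The tail is determined only to depths of order $\eta^{1/3}$.
3. The disordered segment is long but finite. Kim and Wilkins instead used the Green functions of an infinite chain and averaged one current vertex over a finite window.
4. We retain their static disorder, fixed soliton profile and noninteracting electrons.

Within this model, the universal shapes seen numerically now have explicit limiting forms, and the behavior of both edges follows from a separation of scales. The factorization is asymptotically exact across the peak and on the leading edge for $1-\omega\ll\eta^{1/3}$. It fails at $1-\omega\sim\eta^{1/3}$, because the fluctuation that lifts the soliton level also draws the final state toward the soliton.

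The results also distinguish the two kinds of disorder. Complex disorder gives a charged soliton a leading edge of width $\eta^{1/2}$, which sharpens to an onset of width $\eta^{2/3}$ when the Fermi level lies at midgap. Real disorder gives a width $\eta^{2/3}$ for every Fermi level in the gap. For a commensurate material whose gap fluctuations are purely real, (2.10) is thus the appropriate weak-disorder line shape.
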